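# Fixed-energy phase shifts of radial potentials: local uniqueness and the sharp decay threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** For two radial potentials on $\mathbb R^n$, $n\ge2$, we compute the radius of the support of their difference from the phase shifts at one energy. Each potential may be the sum of a short-range part, analytic in an arbitrarily narrow sector, and a part that decays exponentially, or only like $e^{-r/\log r}$. This proves a conjecture of Daudé and Nicoleau and answers the radial case of a question of Vasy and Wang. The decay condition is optimal: in every dimension we construct transparent radial potentials of size $O(e^{-w(r)})$ whenever $w$ is nondecreasing and $\int^\infty w(r)r^{-2}dr<\infty$.

## 1. Introduction

A *potential* is a real measurable function $q$ on $(0,\infty)$ with $\int_0^\infty\min(r,1)|q(r)|\,dr<\infty$. Let $\delta_l$ be the phase shifts of $-\Delta+q(|\mathbf x|)$ on $\mathbb R^n$, $n\ge2$, at energy $1$. Objects attached to a second potential $\tilde q$ carry a tilde. Put
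$$\Delta_l=|e^{2i\delta_l}-e^{2i\tilde\delta_l}|\le2|\delta_l-\tilde\delta_l|.$$

### Known results

The phase shifts determine compactly supported potentials (Loeffel [Lo], Ramm [Ra]; Horváth [H1] has a local version). Without symmetry, the scattering matrix at one energy determines exponentially decaying potentials if $n\ge3$ (Novikov [No], Eskin–Ralston [ER]). For $n=2$ it determines $C^{1,\alpha}$ potentials decaying faster than every Gaussian (Guillarmou–Salo–Tzou [GST]).

For radial potentials with slowly decaying analytic tails, the best results I know are those of Daudé and Nicoleau [DN]. Let $\mathcal A$ be the class of potentials that are analytic in $\operatorname{Re}z\ge0$ and are $O((1+|z|)^{-\rho})$ there, with $\rho>3/2$.

* [DN, Theorem 1.4]. If $q,\tilde q$ are compactly supported perturbations of elements of $\mathcal A$, then $q=\tilde q$ a.e. on $(a,\infty)$ if and only if $\delta_l-\tilde\delta_l=o\big(l^{3-n}(ae/2l)^{2l}\big)$.
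* [DN, Theorem 1.2]. If $q,\tilde q\in\mathcal A$ and $\delta_l-\tilde\delta_l=O(e^{-Al})$ for all $A$, then $q=\tilde q$.

They conjecture that the first theorem holds for exponentially decaying perturbations [DN, Remark 1.5(3)]. They also record a question of Vasy and Wang [VW]: does the scattering matrix at one energy determine $U+W$, if $U$ is dilation analytic in some small sector with decay rate $\rho>1$ and $W$ decays exponentially?

In the other direction, a potential is *transparent* if $e^{2i\delta_l}=1$ for all $l\ge0$. Grinevich and Novikov [GN] found transparent radial Schwartz potentials for $n=2$. For $n=3$, Sabatier's examples [Sa] decay only like $r^{-3/2}$. Horváth [H2] announced uniqueness for $n=3$ under the decay condition $\int_1^\infty r|q|<\infty$; this claim is quoted and questioned in [DN, §1].

### New results

Call $W\in L^1(R_0,\infty)$, $R_0>0$, *thin* if its tail $T(r)=\int_r^\infty|W|$ satisfies Beurling's condition
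$$\int_{R_0}^\infty\frac{\log T(r)}{r^2}\,dr=-\infty .$$
Examples are functions with compact support, and functions that are $O(e^{-cr})$ or $O(e^{-cr/\log r})$ with $c>0$.

A pair of potentials $(q,\tilde q)$ is *admissible* if one of the following holds.

**(a)** $q-\tilde q$ is thin.

**(b)** On some half-line $(R_0,\infty)$ we have $q=U+W$ and $\tilde q=\tilde U+\tilde W$, where $|W|+|\tilde W|$ is thin, and $U,\tilde U$ are holomorphic and $O(|z|^{-\rho})$ in $\Sigma=\{|z|>R_0,\ |\arg z|<b\}$ for some $b\in(0,\pi/2]$ and $\rho>1$.

**Theorem A.** *For every admissible pair,*
$$\limsup_{l\to\infty}\frac{2l}{e}\,\Delta_l^{1/(2l)}=\inf\{a>0:\ q=\tilde q\text{ a.e. on }(a,\infty)\},$$
*where $\inf\emptyset=\infty$. In particular, if $\Delta_l=0$ for all large $l$, then $q=\tilde q$ a.e.*

Compared with the uniqueness assertion of [DN, Theorem 1.4], compact support is replaced by thinness, the half-plane by any truncated sector, and $\rho>3/2$ by $\rho>1$. The hypothesis on the phase shifts is also weaker. Theorem A proves the conjecture of [DN], whose converse implication is [DN, Proposition 9.1]. It answers the Vasy–Wang question affirmatively for radial potentials; the non-radial case is not treated here. Case (a) allows an arbitrary common short-range background.

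**Theorem B.** *Let $0<b\le\pi/2$. Let the potentials $q,\tilde q$ be holomorphic and $O((1+|z|)^{-\rho})$ in $|\arg z|<b$, with $\rho>1$. If*
$$\Delta_l^{1/(2l)}=o\big(l^{2b/\pi-1}\big),$$
*then $q=\tilde q$. For every $b$, this is false with $O$ in place of $o$.*

The case $b=\pi/2$ extends [DN, Theorem 1.2] to all $\rho>1$. So the exponent $3/2$ is not sharp, which settles the point raised in [DN, Remark 1.3(2)].

**Theorem C.** *Let $n\ge2$, and let $w:[0,\infty)\to[0,\infty)$ be nondecreasing with $\int_1^\infty w(r)r^{-2}dr<\infty$. There is a nonzero transparent potential with $|q(r)|\le e^{-w(r)-\sqrt r}$. If $w$ is also subadditive, $q(|\mathbf x|)$ can be chosen in the Schwartz class, with compactly supported Fourier transform.*

Thus transparent radial Schwartz potentials exist in every dimension $n\geq2$, and the claim quoted above from [H2] is false.

**Corollary D.** *Let $w\ge0$ be nondecreasing. The phase shifts determine the potential within the class $\{q:\ \sup_r(1+r)^2e^{w(r)}|q(r)|<\infty\}$ if and only if $\int_1^\infty w(r)r^{-2}dr=\infty$.*

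Indeed, if the integral diverges, every pair in this class satisfies (a). If it converges, Theorem C applies.

We use complex angular momentum, but never need to locate Regge poles. The main step (§§4–5) shows that a cross product of Jost functions is small in a region along the imaginary axis. Thinness makes this region large enough to control the whole half-plane.

## 2. A priori estimates

Write $\nu=x+iy$, $\nu_l=l+\frac{n-2}2$ and $[u,v]=uv'-u'v$. Square roots have nonnegative real part. Constants may depend on the potentials. The radial equation is
$$u''=(P+Q)u,\qquad P=\frac{\nu^2}{r^2}-1,\qquad Q=q-\frac1{4r^2}.\tag{1}$$

We recall some standard facts ([Lo], [DN, §2]). For $x\ge0$, $\nu\ne0$, the regular solution is $\varphi=r^{\nu+1/2}\psi$, where
$$\psi(r)=1+\int_0^r\frac{1-(s/r)^{2\nu}}{2\nu}\,s(q(s)-1)\psi(s)\,ds,\qquad r\psi'(r)=\int_0^r\Big(\frac sr\Big)^{2\nu}s(q(s)-1)\psi(s)\,ds.\tag{2}$$
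It is holomorphic in $\nu$ for $x>0$ and continuous for $x\geq0$, $\nu\ne0$. If $q$ is bounded, $\nu=0$ may be included. For fixed $r$, (2) gives $\psi(r)\to1$ and $\psi'(r)\to0$ as $\nu\to+\infty$.

The Jost solutions $f^\pm\sim e^{\pm ir}$ are entire and even in $\nu$, and $[f^+,f^-]=-2i$. Write $\varphi=\alpha f^++\beta f^-$. Then $[\varphi,f^+]=2i\beta$, $[\varphi,f^-]=-2i\alpha$ and $\overline{\alpha(\nu)}=\beta(\bar\nu)$. In particular $\beta\neq0$ for real $\nu$. Finally, $e^{2i\delta_l}=e^{i\pi(\nu_l+1/2)}\alpha(\nu_l)/\beta(\nu_l)$.

Our main object is $D=\alpha\tilde\beta-\tilde\alpha\beta$. It satisfies $|D(\bar\nu)|=|D(\nu)|$ and
$$\Delta_l=\frac{|D(\nu_l)|}{|\beta(\nu_l)\tilde\beta(\nu_l)|},\qquad 2iD(\nu)=\int_0^\infty(q-\tilde q)\varphi\tilde\varphi\,dr.\tag{3}$$
The second identity follows by integrating $[\varphi,\tilde\varphi]'$.

We use the Phragmén–Lindelöf principle in the following form, obtained by applying it first in two quadrants and then in the half-plane.

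**(PL)** Let $H$ be holomorphic in $x>0$ and continuous in $x\ge0$, with $|H|\le Ce^{C|\nu|^{3/2}}$. If $H$ is bounded on $i\mathbb R$ and on $(0,\infty)$, then $|H|\le\sup_{i\mathbb R}|H|$.

**Lemma 1.** *Let $u\not\equiv0$ solve $u''=(P+Q)u$ on an interval, where $P\in C^1$ and $Q\in L^1_{\rm loc}$ are arbitrary complex functions. For $\eta>0$ put $\kappa=\max(|P|^{1/2},\eta)$ and $N=(\kappa^2|u|^2+|u'|^2)^{1/2}$. Then, almost everywhere,*
$$|(\log N)'|\le\operatorname{Re}\sqrt P+\frac{|\kappa'|}\kappa+\frac{|Q|}\kappa+\eta\,\mathbf 1_{\{|P|<\eta^2\}}.$$

*Proof.* We have $(N^2)'=2\kappa\kappa'|u|^2+2\operatorname{Re}\big((\kappa^2+P+Q)u\bar u'\big)$ and $2|u||u'|\le N^2/\kappa$. The quantity $|\kappa^2+P|/(2\kappa)$ equals $\operatorname{Re}\sqrt P$ if $|P|\ge\eta^2$, and is at most $\eta$ otherwise. ∎

**Lemma 2.** *For $x\ge0$ and $|\nu|\ge1$ the following hold.*

1. *$|\varphi(r)|\le Cr^{x+1/2}$ for $r>0$, and $|\varphi'(r)|\le C(1+|\nu|/r)r^{x+1/2}$ for $r\ge1$.*
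2. *$\sup_r|\varphi(r)|+|\alpha|+|\beta|\le C^{1+x}|\nu|^{x+1/2}$.*
3. *For fixed $r$, $|f^\pm(r,\nu)|\le e^{C_r|\nu|\log(2+|\nu|)}$, and $f^\pm(r,iy)\to0$ as $|y|\to\infty$.*

*Proof.* (1) By (2), $\psi$ is uniformly bounded on $(0,1]$, and so is $\psi'(1)$. The function $\mathcal E=|\psi|^2+|\psi'|^2$ satisfies
$$\mathcal E'=-\frac{2(2x+1)}r|\psi'|^2+2q\operatorname{Re}(\psi\bar\psi')\le|q|\,\mathcal E .$$
Hence $\mathcal E$ is uniformly bounded on $[1,\infty)$.

(2) Apply Lemma 1 to (1) on $[2|\nu|,\infty)$ with $\eta=1/2$. There $|P+1|\le1/4$, so $\kappa\asymp1$, $|\kappa'|/\kappa\le C|\nu|^2r^{-3}$ and $|\operatorname{Im}\sqrt P|\ge1/2$. Consequently $\operatorname{Re}\sqrt P\le|\operatorname{Im}P|=2x|y|/r^2$. So, for every solution, $N$ changes on this half-line by a factor of at most $Ce^x$. For $u=\varphi$ we have $N(\infty)^2=2|\alpha|^2+2|\beta|^2$. Now use part (1) on $(0,2|\nu|]$.

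(3) For $u=f^\pm$ we have just seen that $N(2|\nu|)\le Ce^x$. For $s\in[r,2|\nu|]$ use Lemma 1 with $\eta=1$. There $\operatorname{Re}\sqrt P\le1+|\nu|/s$ and $|\kappa'|/\kappa\le2/s$, which gives the first bound.

For $\nu=iy$, the functions $\varphi_\pm=\varphi(\cdot,\pm iy)$ solve the same equation, and $[\varphi_+,\varphi_-]=-2iy$. For $f=f^\pm$ we therefore have
$$-2iy\,f=[f,\varphi_-]\varphi_+-[f,\varphi_+]\varphi_- .$$
By parts (1) and (2), the right side is $O(|y|^{1/2})$ at fixed $r$. ∎

**Lemma 3.** *As $\nu\to+\infty$ with $r>0$ fixed,*
$$|\beta(\nu)|=(2\nu/e)^\nu e^{o(\nu)},\qquad|f^\pm(r,\nu)|\le\big(2\nu/(er)\big)^\nu e^{o(\nu)}.$$

*Proof.* Let $I(s)=\int_s^\nu\sqrt P$. For fixed $r$, $I(r)=\nu\log\frac{2\nu}{er}+o(1)$. Use Lemma 1 on $[r,\infty)$ with $\eta=\nu^{-1/3}$. The total variation of $\log\kappa$ is $O(\log\nu)$, we have $\int|Q|/\kappa=O(\nu^{1/3})$, and $\{|P|<\eta^2\}$ has length $O(\nu\eta^2)$. Thus every nonzero solution satisfies
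$$|\log N(\infty)-\log N(s)|\le I(s)+O(\nu^{1/3}),\qquad r\le s\le\nu .\tag{4}$$
Since $N(\infty)=2|\beta|$ for $\varphi$ and $N(\infty)=\sqrt2$ for $f^\pm$, both upper bounds follow.

For the lower bound, fix $\varepsilon\in(0,1)$ and $R$ with $\int_R^\infty|Q|<\varepsilon$. Let $r_1=\nu/\sqrt{1+\varepsilon^2}$, so that $\sqrt P\ge\varepsilon$ on $[R,r_1]$ and $I(r_1)\le\varepsilon\nu$. Put $g=\varphi'/\varphi-\sqrt P$. For large $\nu$ we have $\varphi(R)>0$ and $g(R)\ge1/(2R)+o(1)>0$. Moreover
$$g'=Q-(\sqrt P)'-g(g+2\sqrt P).$$
On $[R,r_1]$ this gives $g'\ge-|Q|$ wherever $-\varepsilon\le g\le0$. Hence $g$ cannot reach $-\varepsilon$ there. In particular $\varphi$ has no zero in $[R,r_1]$, since $g\to-\infty$ at a first zero. Integrating,
$$\log\varphi(r_1)\ge\log\varphi(R)+I(R)-2\varepsilon\nu=\nu\log(2\nu/e)-2\varepsilon\nu+O(1).$$
As $N(r_1)\ge\varepsilon\varphi(r_1)$, (4) yields $\log|\beta|\ge\nu\log(2\nu/e)-3\varepsilon\nu-o(\nu)$. Since $\varepsilon$ is arbitrary, the lemma follows. ∎

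## 3. A local Borg–Marchenko lemma

The next argument is that of [DN, §8.2], which follows the proofs of the local Borg–Marchenko theorem such as [Ben]. Lemmas 2 and 3 make it work for all potentials.

**Lemma 4.** *If $a>0$ and $|D(\nu)|\le a^{2\nu}e^{o(\nu)}$ as $\nu\to+\infty$, then $q=\tilde q$ a.e. on $(a,\infty)$.*

*Proof.* Fix $r>a$ and consider the even entire function $F(\nu)=f^+\tilde f^--f^-\tilde f^+$. For $\nu>0$,
$$F=\frac{\tilde\varphi f^+}{\tilde\beta}-\frac{\varphi\tilde f^+}\beta+D\,\frac{f^+\tilde f^+}{\beta\tilde\beta}.$$
So $|F(\nu)|\le e^{o(\nu)}$ by Lemmas 2(1) and 3. By Lemma 2(3), (PL) applies to $e^{-\varepsilon\nu}F$ for every $\varepsilon>0$. Letting $\varepsilon\to0$ and using evenness, we see that $F$ is bounded on $\mathbb C$. It tends to $0$ along $i\mathbb R$, so $F\equiv0$.

Now fix a real $\nu$. Then $f^-=\overline{f^+}$ has no zeros, and $f^+/f^-=\tilde f^+/\tilde f^-$ on $(a,\infty)$. Differentiating in $r$ gives $(f^-)^2=(\tilde f^-)^2$. Thus $f^-=\pm\tilde f^-$ there with a constant sign, and (1) gives $q=\tilde q$ a.e. ∎

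## 4. Smallness of $D$ near the imaginary axis

In §§4–5 the pair is admissible. We let $T$ be the tail of $q-\tilde q$ in case (a), and of $|W|+|\tilde W|$ in case (b).

**Lemma 5.** *There is a constant $C_0$ such that for every $\varepsilon\in(0,1)$ there are $\gamma\in(0,1)$, $C_\varepsilon$ and $y_\varepsilon\geq1$ with*
$$|D(\nu)|\le C_\varepsilon C_0^x\,|\nu|^{2x+1}\big(\varepsilon^x+T(\varepsilon y)\big)\qquad(y\ge y_\varepsilon,\ \ 0\le x\le\gamma y).$$

*Proof.* In case (a), split the integral in (3) at $r=\varepsilon|\nu|$. Use Lemma 2(1) on the inner part and Lemma 2(2) on the outer part.

In case (b), let $g$ be the outgoing Jost solution for $U$. Precisely, $g=e^{iz}m(z)$, where
$$m(z)=1+\int_0^\infty\frac{e^{2it}-1}{2i}\Big(\frac{\nu^2-1/4}{(z+t)^2}+U(z+t)\Big)m(z+t)\,dt,\qquad z\in\Sigma .\tag{5}$$
Since $|z+t|^2\ge|z|^2+t^2$, the Volterra series converges uniformly. So $m$ is holomorphic, and for fixed $\nu$ we have $m\to1$, $m'\to0$ as $z\to\infty$ in $\Sigma$.

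Put $\theta=\min(b/2,\pi/8)$ and $\gamma=\varepsilon\sqrt\theta\sin\theta<\theta$. We claim that, for $y$ large and $0\le x\le\gamma y$,
$$|g(r)|+|g'(r)|\le C_\varepsilon\qquad(r\ge\varepsilon|\nu|).\tag{6}$$
We prove this by a complex WKB estimate along the ray $z=r+te^{i\theta}$, $t\ge0$.

Write $\nu=i|\nu|e^{-i\vartheta}$, so that $0\le\vartheta\le\gamma$. For $0\le\arg z\le\theta$ put $\zeta=-\nu^2/z^2$ and $p=\sqrt{1+\zeta}$. Then $\arg\zeta=-2(\vartheta+\arg z)\in[-\pi/2,0]$. Therefore
$$|p|\ge1,\qquad0\le-\arg p\le\min\big(\vartheta+\arg z,\ |\zeta|/2\big).$$
On the ray we have $-\arg p\le\theta$. If $|z|\ge|\nu|/\sqrt\theta$, this holds because $|\zeta|\le\theta$. Otherwise it holds because
$$\theta-\arg z\ge\sin(\theta-\arg z)=\frac{r\sin\theta}{|z|}\ge\gamma\ge\vartheta .$$
Hence $\operatorname{Im}(e^{i\theta}p)\ge0$ on the ray.

The function $u(t)=g(r+te^{i\theta})$ satisfies the equation of Lemma 1 with $P=-e^{2i\theta}p^2$ and $Q=e^{2i\theta}(U(z)-1/(4z^2))$. Take $\eta=1$. Then $\kappa=|p|$ and $\operatorname{Re}\sqrt P=\operatorname{Im}(e^{i\theta}p)$. Since $|z|\ge(r+t)/2$,
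$$\int_0^\infty|Q|\,dt\le C,\qquad\int_0^\infty\frac{|\kappa'|}{\kappa}\,dt\le\int_0^\infty\frac{|\nu|^2}{|z|^3}\,dt\le\frac4{\varepsilon^2}.$$
Also $N(t)=(\sqrt2+o(1))e^{-\operatorname{Im}z}$ as $t\to\infty$. Lemma 1 thus gives
$$N(0)\le C_\varepsilon\exp\Big(\operatorname{Im}\int_r^{r+e^{i\theta}\infty}(p-1)\,dz\Big)=C_\varepsilon\exp\Big(\int_r^\infty\operatorname{Im}p(s)\,ds\Big)\le C_\varepsilon .$$
The equality is Cauchy's theorem, as $p-1=O(|z|^{-2})$. The last inequality holds because $\operatorname{Im}p\le0$. This proves (6).

On the real axis $[\varphi,g]'=-W\varphi g$, and $[\varphi,g]\to2i\beta$ at infinity. Hence
$$2i\beta=[\varphi,g](\varepsilon|\nu|)-\int_{\varepsilon|\nu|}^\infty W\varphi g\,dr .$$
By (6) and Lemma 2,
$$|\beta|\le C_\varepsilon C^x|\nu|^{x+1/2}\big(\varepsilon^x+T(\varepsilon y)\big),$$
with $C$ independent of $\varepsilon$. The same holds for $\tilde\beta$. Bounding $\alpha$ and $\tilde\alpha$ by Lemma 2(2) finishes the proof. ∎

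## 5. Proof of Theorem A

The following lemma is a form of Beurling's minimum principle [Beu]. We include a proof.

**Lemma 6.** *Let $H$ be holomorphic in $x>0$, with $|H|\le Ce^{Kx}$. For large $k$ let $0<\xi_k\le2^k$, with $\xi_k\to\infty$ and $\sum2^{-k}\xi_k=\infty$. If $H$ is bounded on the union of the segments $S_k=\{\xi_k+iy:\ 2^k\le y\le2^{k+1}\}$, then $H$ is bounded in $x>0$.*

*Proof.* Assume $H\not\equiv0$. The canonical factorization of the bounded function $He^{-K\nu}/C$ (see [Ga, Ch. II]) gives
$$\log|H(\nu)|=\log C+\tau x-u(\nu),\qquad u(\nu)=\int_{\operatorname{Re}\zeta\ge0}G(\nu,\zeta)\,dm(\zeta).$$
Here $\tau\le K$, and $m$ is a positive measure with $\int(1+|\zeta|^2)^{-1}dm<\infty$. The kernel is
$$G(\nu,\zeta)=\frac1{2\operatorname{Re}\zeta}\log\Big|\frac{\nu+\bar\zeta}{\nu-\zeta}\Big|\quad(\operatorname{Re}\zeta>0),\qquad G(\nu,\zeta)=\frac x{|\nu-\zeta|^2}\quad(\operatorname{Re}\zeta=0).$$
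In both cases $0\le G\le x/|\nu-\zeta|^2$ and $\int_{\mathbb R}G(x+iy,\zeta)\,dy\le\pi$.

It suffices to show $\tau\le0$. Suppose $\tau>0$. Then $u\ge\tau\xi_k/2$ on $S_k$ for large $k$. Let $A_k=\{2^{k-1}\le|\zeta|\le2^{k+3}\}$. For $\nu\in S_k$ and $\zeta\notin A_k$ we have $|\nu-\zeta|\ge\frac12\max(2^k,|\zeta|)$. By dominated convergence, these $\zeta$ contribute to $u(\nu)$ at most
$$4\xi_k\int\frac{dm(\zeta)}{\max(4^k,|\zeta|^2)}=o(\xi_k).$$
So $A_k$ contributes at least $\tau\xi_k/4$ for large $k$. Integrating over $S_k$ gives $\tau\xi_k2^k/4\le\pi m(A_k)$. Since $\sum4^{-k}m(A_k)<\infty$, this contradicts $\sum2^{-k}\xi_k=\infty$. ∎

Put $d(\nu)=D(\nu)/\Gamma(\nu+1)^2$ and $x_0=\nu_0+3/2$. We now divide by a sine, as in the theorems of Carlson and Fuchs.

**Proposition 7.** *There is a constant $C$ such that, for all $A\ge0$ and all real $\nu\ge x_0$,*
$$e^{A\nu}|d(\nu)|\le C\big(e^{Ax_0}+M_A\big),\qquad M_A=\sum_{\nu_l>x_0}e^{A\nu_l}|d(\nu_l)| .$$

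*Proof.* Assume $M_A<\infty$. Let $\Omega$ be the half-plane $x\ge x_0$ with the discs $|\nu-\nu_l|<1/4$ removed. On $\Omega$ we have $|\sin\pi(\nu-\nu_0)|\ge ce^{\pi|y|}$. Stirling's formula gives $|\Gamma(\nu+1)|^2\ge c|\nu|^{2x+1}e^{-2x-\pi|y|}$. Hence
$$\Big|\frac{d(\nu)}{\sin\pi(\nu-\nu_0)}\Big|\le Ce^{2x}|\nu|^{-2x-1}|D(\nu)|\le C_1^{1+x}\qquad(\nu\in\Omega),\tag{7}$$
where the last step uses Lemma 2(2). The function
$$H(\nu)=\frac{e^{A\nu}d(\nu)}{\sin\pi(\nu-\nu_0)}-\sum_{\nu_l>x_0}\frac{(-1)^le^{A\nu_l}d(\nu_l)}{\pi(\nu-\nu_l)}$$
is holomorphic in $x\ge x_0$. The sum has modulus at most $2M_A$ on $\Omega$. By (7) and the maximum principle in the discs, $|H|\le C_Ae^{K_Ax}$ in $x\ge x_0$.

Choose $\varepsilon\in(0,1)$ with $e^{A+2}C_0\varepsilon\le1$. Take $\gamma$ from Lemma 5, and put
$$\omega(y)=\min\Big(\gamma y,\ \frac{\log T(\varepsilon y)}{\log\varepsilon}\Big).$$
If $x_0\le x\le\omega(y)$ and $y\ge y_\varepsilon$, then $T(\varepsilon y)\le\varepsilon^x$. By Lemma 5 and the first inequality in (7), $H$ is bounded on this region.

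The function $T$ decreases to $0$, so $\omega(y)\to\infty$. Monotonicity and thinness give $\sum2^{-k}\omega(2^k)=\infty$. Lemma 6, applied to $H(\cdot+x_0)$ with $\xi_k=\omega(2^k)-x_0$, shows that $H$ is bounded in $x\ge x_0$.

Therefore $|H|$ is at most its supremum on the line $x=x_0$. By (7), this is at most $Ce^{Ax_0}+2M_A$, with $C$ independent of $A$. The asserted bound for $|e^{A\nu}d(\nu)|$ follows on $\Omega\cap\{|y|\le1\}$. It extends to the discs by the maximum principle. ∎

**Corollary 8.** *Let $\mu\ge0$ and $c>0$, with $c\le1$ if $\mu=0$. If $\limsup_l\nu_l^\mu|d(\nu_l)|^{1/(2\nu_l)}<c$, then $d(\nu)=O\big((c\nu^{-\mu})^{2\nu}\big)$ as $\nu\to+\infty$.*

*Proof.* The function $\Lambda(t)=2t\log(ct^{-\mu})$ is concave, and $\sum_{\nu_l>x_0}|d(\nu_l)|e^{-\Lambda(\nu_l)}<\infty$. For large $\nu$ take $A=-\Lambda'(\nu)\ge0$. Then $At+\Lambda(t)\le A\nu+\Lambda(\nu)$ for all $t>0$. So $e^{Ax_0}+M_A\le Ce^{A\nu+\Lambda(\nu)}$ with $C$ independent of $\nu$. Apply Proposition 7. ∎

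*Proof of Theorem A.* By (3), Lemma 3 and Stirling's formula,
$$\Delta_l=(e/2l)^{2l}\,|D(\nu_l)|\,e^{o(l)}=4^{-l}\,|d(\nu_l)|\,e^{o(l)}.\tag{8}$$
So the upper limit in the theorem is
$$L=\limsup_l|D(\nu_l)|^{1/(2\nu_l)}=\limsup_l\frac{\nu_l}e|d(\nu_l)|^{1/(2\nu_l)}.$$

If $q=\tilde q$ a.e. on $(a,\infty)$, then (3) and Lemma 2(1) give $|D(\nu)|\le Ca^{2\nu}$ for $\nu\ge1$. Hence $L\le a$.

Conversely, let $L<a<\infty$. Corollary 8 with $\mu=1$ and $c=ea$ gives $|D(\nu)|\le a^{2\nu}e^{o(\nu)}$. By Lemma 4, $q=\tilde q$ a.e. on $(a,\infty)$. ∎

## 6. Proof of Theorem B

We first show that
$$|D(iy)|\le\exp\big(-2b|y|+C|y|^{1/3}\big)\qquad\text{for large }|y|.\tag{9}$$
By symmetry and Lemma 2(2), it suffices to prove this bound for $\beta(iy)$ with $y>0$; the proof for $\tilde\beta$ is the same.

The solutions $\varphi$ and $f^+$ extend holomorphically to the sector. They are given by (2) along rays and by (5) with $U=q$, respectively. Fix $0<\theta<b$. The constants $C$ below do not depend on $\theta$.

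Apply Lemma 1 to $u(s)=\varphi(se^{i\theta},iy)$ on $s\ge1$, with
$$P=-\Big(\frac{y^2}{s^2}+e^{2i\theta}\Big),\qquad Q=e^{2i\theta}q(se^{i\theta})-\frac1{4s^2},\qquad\eta=y^{-1/3}.$$
By (2), $N(1)\le Cye^{-\theta y}$. The function $|P|$ has at most two intervals of monotonicity, and $|P|\ge|y^2/s^2-1|$. As in Lemma 3, the last three terms in Lemma 1 therefore have integral at most $Cy^{1/3}$.

For the first term, $\operatorname{Re}\sqrt P=\frac d{ds}\operatorname{Im}\Psi(se^{i\theta})$, where
$$\Psi(z)=\sqrt{y^2+z^2}+y\log\frac z{y+\sqrt{y^2+z^2}} .$$
Along the ray, $\operatorname{Im}\Psi\to\theta y$ at $0$ and $\Psi(z)=z+o(1)$ at infinity. Hence $\int_1^s\operatorname{Re}\sqrt P\le s\sin\theta-\theta y+o(1)$ as $s\to\infty$. It follows that
$$2|\beta(iy)|=|[\varphi,f^+]|\le C\limsup_{s\to\infty}N(s)e^{-s\sin\theta}\le\exp\big(-2\theta y+Cy^{1/3}\big).$$
Letting $\theta\uparrow b$ proves (9).

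The pair is admissible, with $W=\tilde W=0$. By (8) and the hypothesis, Corollary 8 applies with $\mu=1-2b/\pi$ and every small $c>0$. Thus $|D(\nu)|^{1/(2\nu)}=o(\nu^{2b/\pi})$ as $\nu\to+\infty$. Put
$$H(\nu)=\frac{D(\nu)\,e^{-\sqrt{1+\nu}}}{\Gamma(1+4b\nu/\pi)} .$$
By Stirling's formula and (9), $H$ is bounded on $i\mathbb R$. Also $e^{A\nu}H$ is bounded on $(0,\infty)$ for every $A>0$. By Lemma 2(2) and (PL), $|H(\nu)|\le e^{-Ax}\sup_{i\mathbb R}|H|$ for every $A$. So $D\equiv0$, and Lemma 4 gives $q=\tilde q$.

For sharpness take $\tilde q=0$ and $q(z)=(1+z)^{-2}\exp\big(-(1+z)^{\pi/(2b)}\big)$. Then (3) and Lemma 2(1) give $|D(\nu)|\le C\,\Gamma(4b(\nu+1)/\pi)$ for $\nu\ge1$. By (8), $\Delta_l^{1/(2l)}=O(l^{2b/\pi-1})$. ∎

## 7. Proof of Theorem C

Put $h(r)=w(r)+\sqrt r$. Let $X$ be the Banach space of complex Borel functions on $(0,\infty)$ with $\|q\|=\sup e^{h}|q|<\infty$. We identify functions of $r$ with radial functions on $\mathbb R^n$.

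The free regular solution is $\varphi_0=c_\nu\sqrt rJ_\nu(r)$, with $c_\nu=2^\nu\Gamma(\nu+1)$. By (3), a real $q\in X$ is transparent if $\int q\varphi\varphi_0\,dr=0$ at every $\nu_l$. We write this integral exactly as the Born term of a function with the same decay as $q$. Exact representations of this kind on bounded domains appear in work on the radial Born approximation, for example [CMMS], and go back to Simon's $A$-function [Si].

**Lemma 9.** *There is a map $\mathcal N$ from $\{\|q\|\le1/12\}$ to Borel functions on $(0,\infty)$ with the following properties. It preserves reality, and $\mathcal N(q)=0$ if $q=0$ a.e. For real $q$ and all $\nu\ge0$,*
$$\int_0^\infty q\varphi\varphi_0\,dr=c_\nu^2\int_0^\infty\big(q+\mathcal N(q)\big)(v)\,J_\nu(v)^2\,v\,dv .\tag{10}$$
*If $\|q_1\|,\|q_2\|\le\varepsilon<1/24$, then*
$$|\mathcal N(q_1)(v)-\mathcal N(q_2)(v)|\le C\varepsilon\|q_1-q_2\|\,(1+1/v)\,e^{-h(v)} .\tag{11}$$

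*Proof.* For $0<s\le r$ write $r=e^{\xi+\tau}$, $s=e^{\xi-\tau}$, $t=e^\xi=\sqrt{rs}$ and $B=\sinh^2\tau$. Note that $B\le(r-t)^2/t^2$. Let $L_r=(r\partial_r)^2+r^2$, so that $L_rJ_\nu=\nu^2J_\nu$. Put
$$\square=L_r-L_s=\partial_\xi\partial_\tau+2e^{2\xi}\sinh2\tau .$$
The entire function $E(z)=J_0(2\sqrt z)$ satisfies $(zE')'=-E$, and $|E|,|E'|\le1$ on $[0,\infty)$.

*Step 1: a product formula.* We claim that
$$J_\nu(r)J_\nu(s)=J_\nu(t)^2+2B\int_0^tE'\big((t^2-v^2)B\big)J_\nu(v)^2\,v\,dv .\tag{12}$$
The left side is annihilated by $\square$. So is the right side, because $\square=2t^2\sinh2\tau\,(\partial_{t^2}\partial_B+1)$ and $(zE')'=-E$. The two sides agree at $\tau=0$. As $\xi\to-\infty$, they stay bounded and their $\tau$-derivatives tend to $0$, locally uniformly in $\tau$. Their difference $Z$ therefore solves
$$Z(\xi,\tau)=-\int_0^\tau\!\!\int_{-\infty}^\xi2e^{2\xi'}\sinh(2\tau')\,Z(\xi',\tau')\,d\xi'd\tau' .$$
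Iteration gives $Z=0$.

*Step 2: the transformation kernel* (compare [Ra]). Let
$$R(\xi,\tau;\xi',\tau')=E\big((e^{2\xi}-e^{2\xi'})(\sinh^2\tau-\sinh^2\tau')\big).$$
Then $\square R=0$, and $R=1$ if $\xi=\xi'$ or $\tau=\tau'$. With $V(\xi)=e^{2\xi}q(e^\xi)$, define $K$ by
$$K(\xi,\tau)=\frac12\int_{-\infty}^\xi R(\xi,\tau;\xi',0)V(\xi')\,d\xi'+\int_0^\tau\!\!\int_{-\infty}^\xi R(\xi,\tau;\xi',\tau')V(\xi'+\tau')K(\xi',\tau')\,d\xi'd\tau' .$$
In these integrals $|R|\le1$. Also $\int|V|\le\|q\|\int_0^\infty re^{-\sqrt r}dr=12\|q\|\le1$. So the $j$th term of the Neumann series is bounded by $\frac{\tau^j}{2\,j!}\int_{-\infty}^\xi|V|$. Writing $K=K(r;t)$ and using $e^\tau=r/t$, we obtain
$$|K(r;t)|\le6\|q\|\min(t^2,1)\,r/t .\tag{13}$$

We claim that, for real $q$,
$$\frac{\varphi(r,\nu)}{c_\nu\sqrt r}=J_\nu(r)+\int_0^rK(r;\sqrt{rs})\,J_\nu(s)\,\frac{ds}s .\tag{14}$$
Suppose first that $q\in C_c^\infty(0,\infty)$. Then $K$ is smooth and vanishes for small $t$. It satisfies $\square K=r^2q(r)K$ and $2\partial_\xi K(\xi,0)=V(\xi)$. Let $Y$ be the right side of (14). Using $\nu^2J_\nu=L_sJ_\nu$ and integrating by parts twice,
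$$(L_r-\nu^2-r^2q)Y=\big(2\partial_\xi K|_{\tau=0}-r^2q\big)J_\nu(r)+\int_0^r\big(\square K-r^2q(r)K\big)J_\nu(s)\frac{ds}s=0 .$$
Thus $\sqrt r\,Y$ solves (1). Since $Y=J_\nu$ for small $r$, (14) holds.

For general $q$, take $q_j\in C_c^\infty(0,\infty)$ with $|q_j|\le\|q\|e^{-\sqrt r}$ and $q_j\to q$ a.e. This bound is all that was used for (13). Dominated convergence in the series for $K$ and for (2) gives (14).

*Step 3: definition of $\mathcal N$.* Multiply (14) by $rq(r)J_\nu(r)$, insert (12), use $ds/s=2\,dt/t$, and integrate in $r$. This gives (10) with
$$\mathcal N(q)(v)=\int_v^\infty q(r)k(r,v)\,r\,dr,\qquad k(r,v)=\frac{2K(r;v)}{v^2}+4\int_v^rK(r;t)\,B\,E'\big((t^2-v^2)B\big)\frac{dt}t,$$
where $B=\frac14(r/t-t/r)^2$. The absolute bounds in Step 4 justify the use of Fubini's theorem.

*Step 4: estimates.* We show that
$$|\mathcal N(q)(v)|\le C\|q\|^2(1+1/v)\,e^{-h(v)}.\tag{15}$$
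For $v\le1$, use $|K|\le6\|q\|tr$ and $B\le r^2/t^2$. They give $|k|\le C\|q\|(r+r^3)/v$, and (15) follows.

For $v\ge1$, use $|K|\le6\|q\|r/v$ and $B\le(r-v)^2/v^2$. They give
$$r|k(r,v)|\le C\|q\|\Big(\frac rv\Big)^2\Big(\frac1v+\frac{(r-v)^3}{v^2}\Big).$$
Substitute $\sqrt r=\sqrt v+u$. Then
$$r/v\le(1+u)^2,\quad r-v\le\sqrt v\,(1+u)^2,\quad dr\le2\sqrt v\,(1+u)\,du,\quad e^{-h(r)}\le e^{-h(v)-u}.$$
Thus $|\mathcal N(q)(v)|\le C\|q\|^2e^{-h(v)}\int_0^\infty(1+u)^{11}e^{-u}du$, which proves (15).

Finally, let $\|q\|\le\varepsilon$ and $\|p\|=1$. By the convergence of the Neumann series, $\zeta\mapsto\mathcal N(q+\zeta p)(v)$ is holomorphic for $|\zeta|\le\varepsilon$. Cauchy's inequality and (15) bound its derivative at $0$ by $4C\varepsilon(1+1/v)e^{-h(v)}$. Integrating along the segment from $q_1$ to $q_2$ gives (11). ∎

**A cutoff.** We need a real radial function $\Theta$ on $\mathbb R^n$ such that
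$$\hat\Theta\text{ has compact support},\qquad\hat\Theta(\mathbf k)=1\text{ for }|\mathbf k|\le2,\qquad|\Theta(\mathbf x)|\le Ce^{-2h(|\mathbf x|+1)}.\tag{16}$$
We use Ingham's construction [In]. Let $w_1(t)=2h(\sqrt n\,t+1)$. For $j\ge0$ let $m_j=\lceil w_1(2^{j+1})\rceil$ and $a_j=e2^{-j}$. The hypothesis on $w$ gives $\ell=\sum m_ja_j<\infty$.

Convolve the uniform probability measures on the intervals $[-a_j,a_j]$, the $j$th one taken $m_j$ times. The result is a probability measure $\lambda$ on $[-\ell,\ell]$. For $2^j\le|t|\le2^{j+1}$,
$$|\hat\lambda(t)|\le|a_jt|^{-m_j}\le e^{-w_1(|t|)} .$$
Let $\hat\Theta$ be the average over rotations of $\lambda^{\otimes n}*\mathbf 1_{\{|\mathbf k|\le2+\sqrt n\,\ell\}}$. Since $\max_i|\mathbf x_i|\ge|\mathbf x|/\sqrt n$, (16) holds.

**The fixed point.** Put $g(\mathbf x)=2^n\Theta(2\mathbf x)-\Theta(\mathbf x)$. This function is real, continuous and nonzero. It belongs to $X$, and $\hat g=0$ on $|\mathbf k|\le2$. Define
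$$\Pi f=\Theta*(f\,\mathbf 1_{|\mathbf x|<1})+f\,\mathbf 1_{|\mathbf x|\ge1}.$$
If $w$ is subadditive, define instead $\Pi f=\Theta*f$.

Let $f$ be radial with $|f|\le(1+1/r)e^{-h(r)}$. In both cases $f-\Pi f$ has Fourier transform zero on $|\mathbf k|\le2$, and $\|\Pi f\|\le C$. The bound follows from (16) and the local integrability of $1/|\mathbf x|$. In the second case one also uses $h(|\mathbf x|)\le h(|\mathbf x-\mathbf x'|)+h(|\mathbf x'|)$.

By (11), for small $\varepsilon$ the map
$$q\longmapsto\frac{\varepsilon g}{2\|g\|}-\Pi\mathcal N(q)$$
is a contraction of the real ball $\|q\|\le\varepsilon$. Let $q$ be its fixed point. If $q$ vanished a.e., then $\mathcal N(q)=0$ and $q=\varepsilon g/(2\|g\|)$, a contradiction. So $q$ is a nonzero potential with $|q|\le e^{-h}$.

The integrable radial function
$$f=q+\mathcal N(q)=\frac{\varepsilon g}{2\|g\|}+(1-\Pi)\mathcal N(q)$$
has $\hat f=0$ on $|\mathbf k|\le2$. Let $Y_l$ be a normalized spherical harmonic of degree $l$. Then
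$$|\mathbf x|^{1-n/2}J_{\nu_l}(|\mathbf x|)\,Y_l(\mathbf x/|\mathbf x|)=c\int_{S^{n-1}}e^{i\mathbf x\cdot\omega}Y_l(\omega)\,d\omega$$
for a constant $c$. Integrating the squared modulus against $f$, and using $|\omega-\omega'|\le2$, we get
$$\int_0^\infty f(v)J_{\nu_l}(v)^2\,v\,dv=|c|^2\iint\hat f(\omega'-\omega)\,Y_l(\omega)\overline{Y_l(\omega')}\,d\omega\,d\omega'=0 .$$
By (10) and (3), $q$ is transparent.

When $\Pi f=\Theta*f$, the fixed-point equation shows that $\hat q$ has compact support. It is smooth because $q$ decays faster than every power. Hence $q$ is a Schwartz function. ∎
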